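\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\stmd}{\underline{mod}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

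\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\title{Classifying tensor $n$-angulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We classify the rigid tensor $n$-angulated categories in
  characteristic zero that have a heart of finite type. Apart from
  the split ones, they come from reductive groups acting transitively
  on the nonzero vectors of a representation of dimension $n-1$. Thus
  they are of Dynkin type $A$, or of type $C$ with $n$ odd. In
  characteristic $p>n$, we construct a symmetric tensor structure on
  the $n$-angulated category of one of Iyama's higher Auslander
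  algebras of type $A$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The tensor ideals of a tensor triangulated category carry geometric
information. Thomason \cite{Thomason} classified the thick ones for
perfect complexes on a scheme, and Balmer \cite{Balmer} turned this
into a general theory, with examples throughout algebra, geometry and
topology.

In \cite{BT}, Bergh and Thaule introduced tensor structures on the
$n$-angulated categories of Geiss, Keller and Oppermann \cite{GKO}.
They proved for odd $n$ that the complete and dense tensor ideals
correspond to the ideals of the Grothendieck ring. The additive part
of their work has since been extended, see \cite{Fedele,Haugland}. The
tensor part raises a more basic question: which tensor $n$-angulated
categories are there? No example with $n>3$ is given in \cite{BT}.
Besides split categories, the candidates we know from the literature
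are obtained by concatenating triangles (cf.\ \cite{DM}), or consist
of free modules over an Artinian local ring \cite{BJT}. Examples are
hard to find because a cluster tilting subcategory must be maximal
among those without low degree extensions, and here it must also be
closed under tensor products.

We answer the question in the setting of Tannaka duality. Suppose that
a reductive group $G$ acts transitively on the nonzero vectors of a
representation $V$ of dimension $n-1$, with stabilizer $H$. We show
that the representations of $G$ give a rigid tensor $n$-angulated
category $\C(G,V)$ inside $D^b(\Rep H)$. Our main result, Theorem
\ref{thm:classification}, is the converse: in characteristic zero,
every connected rigid tensor $n$-angulated category with a heart of
finite type is either split or equivalent to some $\C(G,V)$. No
ambient triangulated category or enhancement is assumed, and the
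equivalence respects the $n$-angles. Transitive linear groups are
known, so only $\SL_{n-1}$ and, for odd $n$, $\Sp_{n-1}$ occur as the
derived group of the connected group acting on $V$. For $n=3$ and
$G=\SL_2$, the construction is the Jacobson--Morozov theorem, in the
form studied in \cite{AK,OSullivan}.

We also show that positive characteristic gives examples with only
finitely many indecomposable objects up to suspension. These turn out
to be familiar. For every prime $p>n$, the $n$-angulated category of
the $(n-2)$-representation finite algebra of type $A_{p-n+2}$,
introduced by Iyama \cite{Iyama}, has a rigid symmetric tensor
structure (Theorem \ref{thm:typeA}).

Section \ref{sec:tensor} contains the definitions and a criterion for
recognizing tensor $n$-angulated categories. In Section
\ref{sec:example}, we construct the categories $\C(G,V)$ and compute
their Grothendieck rings. The classification theorem is proved in
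Section \ref{sec:classifying}. In the last section we turn to positive
characteristic.

\section{Tensor $n$-angulated categories}
\label{sec:tensor}
We fix an algebraically closed field $k$ and an integer $n\ge 3$, and
we put
\[
  d=n-2, \qquad m=n-1.
\]
Categories are small, $k$-linear and idempotent complete, unless they
consist of all modules, and subcategories are full. A \emph{tensor
category} is a symmetric monoidal category with bilinear tensor
product and unit $\one$. It is \emph{rigid} if every object $X$ has a
dual $X^\vee$, and \emph{connected} if $\End(\one)$ has exactly two
idempotents. Reductive groups need not be connected.

The axioms for an $n$-angulated category $(\C,\Sigma)$ can be found in
\cite{GKO} or \cite[Section 2]{BT}; we allow $\Sigma$ to be an
autoequivalence. We index $n$-angles homologically. An $n$-angle
\[
  Z_{n-1}\to\cdots\to Z_1\to Z_0\to\Sigma Z_{n-1}
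\]
extends to a doubly infinite complex $Z$ with $Z_{i-n}=\Sigma Z_i$,
which we also call an $n$-angle. The complexes $\Hom(T,Z)$ and
$\Hom(Z,T)$ are exact for every object $T$. By rotation, any given
morphism occurs in any given position of some $n$-angle. We say that
$\C$ is \emph{split} if every $n$-angle is a direct sum of trivial
ones.

We shall need Heller's description of the $n$-angles, as extended to
all $n$ in \cite{GKO}. The category $\md\C$ of finitely presented
contravariant functors on $\C$ is a Frobenius abelian category, whose
projective objects are the representable functors. Its stable category
$\stmd\C$ is equivalent to the homotopy category of exact complexes in
$\C$. An exact $n$-$\Sigma$-sequence $Z$, with $M$ the cokernel of
$Z_1\to Z_0$ in $\md\C$, determines an isomorphism
$\delta_Z\colon\Omega^nM\to\Sigma^{-1}M$ in $\stmd\C$. There is an
isomorphism of triangle functors $\Theta\colon\Omega^n\to\Sigma^{-1}$,
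with signs that depend only on $n$, such that $Z$ is an $n$-angle if
and only if $\delta_Z=\Theta_M$.

\begin{definition}
  \label{def:tensor}
  A \emph{tensor $n$-angulated category} is an $n$-angulated category
  $(\C,\Sigma)$ with a tensor structure, such that the following hold.
  \begin{enumerate}
  \item $\Sigma=\sigma\otimes-$ for an invertible object $\sigma$, and
    the symmetry of $\sigma\otimes\sigma$ is $(-1)^n$.
  \item For every object $X$, the functor $X\otimes-$ is $n$-angulated
    with respect to the isomorphism $X\otimes\sigma\otimes Y\simeq
    \sigma\otimes X\otimes Y$ given by the symmetry.
  \end{enumerate}
  An \emph{equivalence} of two such categories is a tensor equivalence
  $F$, together with an isomorphism $F\sigma\simeq\sigma'$ that makes
  $F$ an $n$-angulated functor.
\end{definition}

For odd $n$ this is the definition in \cite[Section 5]{BT}, with the
usual requirement that the two isomorphisms $l$ and $r$ given there
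come from the constraints of the tensor structure. For even $n$, the
square which anti-commutes in that definition commutes in ours. This
is the sign which occurs in the following lemma, our source of
examples. In it, $\T$ is tensor triangulated in the sense of
Definition \ref{def:tensor} with $n=3$.

\begin{lemma}
  \label{lem:criterion}
  Let $\T$ be a rigid tensor triangulated category, and $\C$ an
  additive subcategory which contains $\one[d]$ and is closed under
  tensor products and duals. Suppose that the following hold.
  \begin{enumerate}
  \item $\Hom(\C,\C[i])=0$ when $d$ does not divide $i$.
  \item Every object of $\T$ has a right $\C$-approximation.
  \item If $\Hom(\C,Y[i])=0$ for $0<i<d$, then $Y\in\C$.
  \end{enumerate}
  Then $\C$ is $d$-cluster tilting in $\T$, and $(\C,[d])$ is a rigid
  tensor $n$-angulated category.
\end{lemma}

\begin{proof}
  Duality preserves $\C$, and $\Hom(Y,X[i])\simeq
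  \Hom(X^\vee,Y^\vee[i])$. Hence the duals of (2) and (3) hold as
  well, so that $\C$ is $d$-cluster tilting. It is stable under
  $[\pm d]$, and therefore $n$-angulated by \cite[Theorem 1]{GKO}. The
  $n$-angles are the sequences in $\C$ obtained by splicing $d$
  triangles of $\T$, and tensoring with an object of $\C$ preserves
  such sequences. Finally, the symmetry of $\one[d]\otimes\one[d]$ is
  $(-1)^d=(-1)^n$.
\end{proof}

\section{Example: transitive linear groups}
\label{sec:example}
In this section and the next, $k$ has characteristic zero. A
\emph{transitive pair} $(G,V)$ consists of a reductive group $G$ and a
representation $V$ of dimension $m$, such that $G$ acts transitively
on $U=V\setminus\{0\}$. Let $H$ be the stabilizer of a point of $U$.
The $G$-equivariant coherent sheaves on $U$ are locally free, and they
form a tensor category equivalent to $\Rep H$. We put
$\T=D^b(\Rep H)$, and let $\C(G,V)$ be the subcategory of finite
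direct sums of objects
\[
  W\otimes\OO_U[dj], \qquad W\in\Rep G,\quad j\in\mathbb{Z}.
\]

Write $S=k[V]$, and let $\m$ be the ideal of the origin. We recall the
cohomology of $U$. The ring $H^*(U,\OO_U)$ is $S\oplus I$, with $S$ in
degree zero and $I$ in degree $d$. Here $I$ is the graded dual of $S$,
tensored with $\Lambda^mV$. It is an $\m$-torsion module, it is the
injective hull of its socle $\Lambda^mV$ among equivariant
$S$-modules, and $I\otimes_SN=0$ for every module $N$ of finite
length. For a locally free sheaf $F$ on $U$, the module $\Gamma(F)$ of
sections is finitely generated, $H^i(U,F)$ has finite length for
$0<i<d$, and
\[
  H^d(U,F)=I\otimes_S\Gamma(F), \qquad H^i(U,F)=0 \text{ for } i>d.
\]
Note also that a finitely generated equivariant projective $S$-module
$P$ is isomorphic to $W\otimes S$, where $W=P/\m P$. Namely, an
equivariant lifting $W\otimes S\to P$ is invertible on a $G$-stable
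open neighborhood of the origin, and the only such neighborhood is
$V$.

The following result is an equivariant form of Horrocks' splitting
criterion \cite{Horrocks}. The cluster tilting interpretation of that
criterion, for vector bundles on projective space, is known; see
\cite{HIMO}. Transitivity is what allows us to pass from vector
bundles to the whole derived category.

\begin{theorem}
  \label{thm:example}
  For a transitive pair $(G,V)$, the subcategory $\C(G,V)$ is
  $d$-cluster tilting in $D^b(\Rep H)$. It is a rigid tensor
  $n$-angulated category which is not split.
\end{theorem}

\begin{proof}
  We verify the conditions of Lemma \ref{lem:criterion}. Since $G$ is
  reductive, we have
  \[
    \Hom_\T(W\otimes\OO_U,Y[i])=\bigl(W^\vee\otimes H^i(U,Y)\bigr)^G
  \]
  for $Y\in\T$. This gives (1). It also shows that $\Ext^i$ vanishes
  in $\Rep H$ for $i>d$.

  For (2), we claim that $H^*(U,Y)$ is finitely generated over
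  $S\oplus I$. Let $F^q$ be the cohomology sheaves of $Y$, and
  consider the spectral sequence $E_2^{pq}=H^p(U,F^q)\Rightarrow
  H^{p+q}(U,Y)$ of modules over this ring. The terms with $p<d$ are
  finitely generated over $S$. The submodule $E_\infty^{0q}$ of
  $\Gamma(F^q)$ has finite colength, because the differentials leaving
  it take values in $\m$-torsion modules. Therefore $I\otimes_S
  E_\infty^{0q}$ maps onto $I\otimes_S\Gamma(F^q)=E_2^{dq}$, and hence
  onto $E_\infty^{dq}$. The claim follows. Now choose a finite
  dimensional $G$-stable generating subspace $\bigoplus W_i$ of
  $H^*(U,Y)$, with $W_i$ in degree $i$. The resulting map
  $\bigoplus_{d\mid i}W_i\otimes\OO_U[-i]\to Y$ is a right
  approximation.

  For (3), suppose that $H^i(U,Y)=0$ when $d$ does not divide $i$. As
  $U$ is open in the affine space $V$, the sheaf on $U$ associated to
  $H^i(U,Y)$ is $F^i$. Thus the cohomology sheaves of $Y$ lie in
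  degrees divisible by $d$. Since $\Ext^i=0$ for $i>d$, the complex
  $Y$ is the direct sum of the objects $F^q[-q]$. Each $F^q$ then
  satisfies $H^i(U,F^q)=0$ for $0<i<d$. So $\Gamma(F^q)$ is zero or
  has depth $m$ at the origin, and it is therefore projective. This
  shows that $F^q\simeq W\otimes\OO_U$ for some $W$.

  Finally, the Koszul complex is exact on $U$, and gives an $n$-angle
  \begin{equation}
    \label{eq:koszul}
    \Lambda^mV^\vee\otimes\OO_U\to\cdots\to V^\vee\otimes\OO_U\to
    \OO_U\to\Lambda^mV^\vee\otimes\OO_U[d].
  \end{equation}
  Its last morphism is nonzero, since the Koszul complex represents
  the socle of $I$. A direct sum of trivial $n$-angles cannot have a
  nonzero morphism between different shifts of sheaves in that
  position.
\end{proof}

By \cite[Theorem 3.1]{BT}, the Grothendieck group of a cluster tilting
subcategory maps onto that of the ambient category. In our situation
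this map is an isomorphism. We write $R(G)$ for the representation
ring of $G$.

\begin{proposition}
  \label{prop:K0}
  There are ring isomorphisms
  \[
    R(G)/(e)\simeq K_0(\C(G,V))\simeq R(H), \qquad\text{where }
    e=\sum_{i=0}^m(-1)^i[\Lambda^iV^\vee].
  \]
\end{proposition}

\begin{proof}
  The ring map $R(G)\to K_0(\C(G,V))$ is surjective because
  $[\Sigma X]=(-1)^n[X]$, and it kills $e$ by \eqref{eq:koszul}. The
  composition $R(G)/(e)\to K_0(\C(G,V))\to K_0(\T)=R(H)$ is an
  isomorphism, by the localization sequence in equivariant $K$-theory
  for the origin in $V$. Hence both maps are isomorphisms.
\end{proof}

\begin{remark}
  \label{rem:pairs}
  A pair $(G,V)$ is transitive if and only if the derived group of the
  identity component of $G$ acts on $V$ through $\SL(V)$, or through
  $\Sp(V)$ for a symplectic form on $V$; see \cite{Knop}. The second
  case requires $n$ to be odd. For $G=\SL_{n-1}$, the Grothendieck
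  ring is $R(\SL_{n-2})$, a polynomial ring over $\mathbb{Z}$ in $n-3$
  variables. For $G=\Sp_{n-1}$ it is $R(\Sp_{n-3})$, a polynomial ring
  in $(n-3)/2$ variables.
\end{remark}

\section{The classification theorem}
\label{sec:classifying}
We now characterize the categories $\C(G,V)$ without reference to a
triangulated category. The proof has three steps. We first determine
the heart, then the morphisms between its suspensions, and finally the
$n$-angles.

For a reductive group $G$ acting on a commutative algebra $A$, we
denote by $\proj^GA$ the tensor category of $G$-equivariant finitely
generated projective $A$-modules.

\begin{definition}
  \label{def:heart}
  A \emph{heart} of a rigid tensor $n$-angulated category $\C$ is an
  additive subcategory $\Ht$ which contains $\one$, is closed under
  summands, tensor products and duals, and satisfies the following.
  \begin{enumerate}
  \item Every object of $\C$ is a finite direct sum of objects
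    $\Sigma^tX$ with $X\in\Ht$.
  \item $\Hom(X,\Sigma^tY)=0$ for $X,Y\in\Ht$ and $t<0$.
  \end{enumerate}
  The heart is \emph{of finite type} if it is tensor equivalent to
  $\proj^GA$, for a reductive group $G$ and a finitely generated
  commutative $k$-algebra $A$.
\end{definition}

The first two conditions describe the usual way in which an
$n$-angulated category is built from the shifts of a cluster tilting
subcategory of an abelian category. The last one says that $\Ht$ is
the category of equivariant vector bundles on an affine scheme of
finite type. This is the form which Tannaka duality gives to a
connected rigid tensor category generated by finitely many morphisms
between objects with a vanishing exterior power; cf.\
\cite{OSullivan}. The objects $W\otimes\OO_U$ form a heart of finite
type in $\C(G,V)$, equivalent to $\proj^GS$.

Let $\C$ have a heart $\Ht$. For each object $X$, choose a
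decomposition $X=\bigoplus_t\Sigma^tX^t$ with $X^t\in\Ht$. Morphisms
never lower the index $t$, so $X\mapsto X^t$ is an additive functor
$\C\to\Ht$. An $n$-angle $Z$ thus gives complexes $Z^t$ in $\Ht$. They
are bounded, and they are translates of each other:
\begin{equation}
  \label{eq:translate}
  Z^t_i=Z^0_{i+tn}.
\end{equation}
We write $Z^t_{>s}$ and $Z^t_{<s}$ for the brutal truncations.

\begin{lemma}
  \label{lem:degree}
  Let $Z$ be an $n$-angle, and suppose that $Z_s\in\Ht$. Then the
  following hold for all $T\in\Ht$.
  \begin{enumerate}
  \item The complex $Z^t_{>s}$ is contractible for $t>0$, and
    $\Hom(T,Z^0)$ is exact in the positions $i>s$.
  \item The complex $Z^t_{<s}$ is contractible for $t<0$, and
    $\Hom(Z^0,T)$ is exact in the positions $i<s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove (1); the other part is dual. By \eqref{eq:translate}, the
  complex $Z^t_{>s}$ is zero for large $t$. Let $t\ge0$, and assume
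  that $Z^{t'}_{>s}$ is contractible for all $t'>t$. The exact complex
  $\Hom(\Sigma^tT,Z)$ maps onto $\Hom(T,Z^t)$. The kernel is zero in
  position $s$. In the positions $i>s$, it is a finite extension of
  the contractible complexes $\Hom(\Sigma^tT,\Sigma^{t'}Z^{t'}_{>s})$
  with $t'>t$. So the kernel has no homology in the positions
  $i\ge s$, and $\Hom(T,Z^t)$ is exact in the positions $i>s$. If
  $t>0$, then $Z^t_s=0$. Hence $Z^t_{>s}$ is a bounded complex on
  which every functor $\Hom(T,-)$ is exact, and it is contractible.
\end{proof}

In the next lemma, $\Ext$ is computed among the contravariant additive
functors on $\Ht$, and is zero in negative degrees. We identify an
object with the functor it represents, and write $I_T$ for the
restriction of $\Hom(-,\Sigma T)$ to $\Ht$.

\begin{lemma}
  \label{lem:heart}
  Let $X,Y,T\in\Ht$.
  \begin{enumerate}
  \item $\Hom(X,\Sigma^tY)=0$ for $t\ge2$.
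  \item For every $\delta\colon X\to\Sigma Y$, there is an epimorphism
    $g\colon X'\to X$ in $\Ht$ with $\delta g=0$.
  \item Let $f$ be a morphism in $\Ht$, with cokernel $M$ in
    $\md\Ht$. Then $M$ has projective dimension at most $m$. If $f$ is
    an epimorphism in $\Ht$, then for all $i$
    \[
      \Ext^i(M,T)\simeq\Ext^{i-m}(M,I_T).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given $\delta\colon X\to\Sigma^tY$, choose an $n$-angle $Z$ in which
  $Z_0\to Z_{-1}$ is $\delta$. Then $Z_{n-1}=\Sigma^{t-1}Y$ and
  $Z_n=\Sigma^{-1}X$.

  (1) The complex $Z^{t-1}_{>0}$ is contractible by Lemma
  \ref{lem:degree}, and its term in position $n$ is zero. Hence
  $Y\to Z^{t-1}_{n-2}$ is a split monomorphism, and so is
  $Z_{n-1}\to Z_{n-2}$. Therefore $\Sigma^{-1}\delta=0$.

  (2) Here $Z_{n-1}=Y$ lies in $\Ht$, so $\Hom(Z^0,T)$ is exact in
  position zero for all $T\in\Ht$. Since $Z^0_{-1}=0$, the map
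  $g\colon Z^0_1\to X$ is an epimorphism in $\Ht$, and $\delta g=0$.

  (3) This time, choose $Z$ such that $Z_1\to Z_0$ is $f$. By Lemma
  \ref{lem:degree}(1), the complex $Z^0_{\ge0}$ is a projective
  resolution of $M$. Since $Z^0_n=Z^1_0=0$, the projective dimension
  is at most $n-1$. Suppose that $f$ is an epimorphism. Then
  $Z^0_0\to Z^0_{-1}$ is zero, so $Z^0_{<0}$ is a direct summand of
  $Z^0$, and it is contractible by Lemma \ref{lem:degree}(2). Thus
  $Z^0$ is homotopy equivalent to a projective resolution of $M$. By
  (1), there is an exact sequence of complexes
  \[
    0\to\Hom(Z^{-1},\Sigma T)\to\Hom(Z,T)\to\Hom(Z^0,T)\to0,
  \]
  whose middle term is exact. Its connecting maps and
  \eqref{eq:translate} give $\Ext^i(M,T)\simeq\Ext^{i+1-n}(M,I_T)$.
\end{proof}

These homological restrictions are enough to determine a heart of
finite type.

\begin{proposition}
  \label{prop:heart}
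  Let $\C$ be connected, with a heart $\Ht$ of finite type. Then $\Ht$
  is tensor equivalent either to $\Rep G$ for a reductive group $G$,
  or to $\proj^Gk[V]$ for a transitive pair $(G,V)$.
\end{proposition}

\begin{proof}
  Write $\Ht=\proj^{G'}A$ and $Y=\Spec A$. Since $G'$ is reductive,
  $\md\Ht$ is the category of finitely generated equivariant
  $A$-modules, and
  \[
    \Ext^i(M,W\otimes A)=\bigl(\Ext^i_A(M,A)\otimes W\bigr)^{G'}
  \]
  for $W\in\Rep G'$. Lemma \ref{lem:heart}(3) therefore says two
  things about such a module $M$. Its projective dimension over $A$ is
  at most $m$. And if $\Hom_A(M,A)=0$, then $\Ext^i_A(M,A)=0$ for all
  $i<m$.

  The coordinate ring of a closed orbit is regular, and has finite
  projective dimension over $A$. So the residue field at a point of
  that orbit has finite projective dimension over $A$, and the point
  is a regular point of $Y$. The singular locus is closed and
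  $G'$-stable, and it contains no closed orbit. Hence $Y$ is smooth.
  As $\C$ is connected, $G'$ permutes the components of $Y$
  transitively.

  Let $Y'$ be a nonempty proper closed $G'$-stable subset of $Y$. It
  is nowhere dense, so its coordinate ring $M$ satisfies
  $\Hom_A(M,A)=0$. The vanishing of $\Ext$ shows that every component
  of $Y'$ has codimension at least $m$. The bound on the projective
  dimension shows that it has codimension at most $m$. Thus $Y'$ has
  pure codimension $m$.

  Since $m\ge2$, there is no $G'$-stable divisor, and hence no
  nonconstant invariant rational function. By Rosenlicht's theorem,
  $Y$ has a dense orbit. It follows that $A^{G'}=k$, and that there is
  a unique closed orbit. All the orbits which are not dense have the
  same codimension $m$, so they are closed. Hence there is at most one
  of them.

  By a corollary of the slice theorem \cite[III.1]{Luna}, a smooth
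  affine $G'$-variety with only constant invariants has the form
  $G'\times^GV$. Here $G$ is the reductive stabilizer of a point of
  the closed orbit, and $V$ is the normal space at that point.
  Consequently $\Ht\simeq\proj^Gk[V]$. If $Y$ is a single orbit, then
  $V=0$. Otherwise $\dim V=m$, and $G$ is transitive on
  $V\setminus\{0\}$.
\end{proof}

To compare two $n$-angulations we use the following lemma. The last
step of its proof is the induction by which Orlov extends natural
transformations from an ample sequence \cite{Orlov}.

\begin{lemma}
  \label{lem:center}
  Let $\C=\C(G,V)$. Every equivariant $S$-module $N$ of finite length
  defines an object of $\md\C$, with the same endomorphism ring in
  $\stmd\C$. Let $w$ be a natural endomorphism of the identity functor
  of $\stmd\C$, which commutes with $\Omega$ and with $W\otimes-$ for
  all $W\in\Rep G$. If $w$ vanishes on the module $k=S/\m$, then
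  $w=0$.
\end{lemma}

\begin{proof}
  Let $\K\simeq\stmd\C$ be the homotopy category of exact complexes in
  $\C$. Each of its objects is isomorphic to an $n$-angle $Z$. Let
  $\D$ be the bounded derived category of those complexes of finitely
  generated equivariant $S$-modules whose homology has finite length.
  The restriction of $\Hom(-,Z)$ to the heart is an exact complex, and
  an extension of $Z^0$ by $I\otimes_SZ^1$. So the homology of $Z^0$
  is $\m$-torsion, and $Z\mapsto Z^0$ is a triangle functor
  $\Phi\colon\K\to\D$. We first show that $\Phi$ is an equivalence.

  Let $N$ have finite length, and let $f$ be a presentation of $N$ in
  the heart. Then $f$ is an epimorphism there. Since
  $I\otimes_SN=0$, the cokernel of $f$ in $\md\C$ is the functor
  $X\mapsto\Hom(X^0,N)$, which we also denote by $N$. An $n$-angle
  $Z_N$ on $f$ is a complete resolution of it, and
  $\Phi(Z_N)\simeq N$ by the proof of Lemma \ref{lem:heart}(3). The
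  functor $\Phi$ induces isomorphisms
  \[
    \Hom_\K(Z,Z_N[i])=H^i\Hom_{\md\C}(Z,N)=H^i\Hom(Z^0,N)
    =\Hom_\D(\Phi Z,N[i]).
  \]
  Thus $\Phi$ is bijective on morphisms whose target lies in the
  triangulated subcategory $\K'$ generated by the $Z_N$. In
  particular, it restricts to an equivalence $\K'\simeq\D$, and every
  $Z$ admits a morphism to an object of $\K'$ whose cone $Z'$
  satisfies $\Phi Z'=0$. As $\C$ is Hom-finite, we may take $Z'$ to be
  an $n$-angle with radical differentials. Then $Z'^{\,0}$ is
  contractible and has radical differentials, so it is zero. By
  \eqref{eq:translate} we get $Z'=0$. Hence $\K=\K'\simeq\D$, which
  proves the first assertion.

  We now view $w$ on $\D$. The module $S/\m^j$ has only scalar
  equivariant endomorphisms, and it maps onto $k$. So $w$ vanishes on
  it, and therefore on $W\otimes S/\m^j$. Every module of finite
  length is a quotient of one of these. Thus $w$ vanishes on all
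  modules of finite length, and on their shifts.

  For a general $Y\in\D$, we use induction on the length of the
  interval containing its homology. After shifting, we may assume that
  this interval is $[0,b]$ in homological degrees, with $b>0$. Choose
  a map $W\otimes S\to Y$ which is surjective on $H_0$. For all large
  $j$ it factors through $P=W\otimes S/\m^j$, since the homology of
  $Y$ is $\m$-torsion. The socle of $P$ is $W\otimes S_{j-1}$. As
  $S^G=k$, every simple $G$-module has finite multiplicity in
  $W\otimes S$. For large $j$, the socle therefore has no constituent
  in common with $H_0(Y)$, and
  \[
    \Hom_\D(Y,P)=\Hom(H_0(Y),P)=0.
  \]
  The cone $Y'$ of $P\to Y$ has homology in the interval $[1,b]$, so
  $w_{Y'}=0$. By naturality, the composition of $w_Y$ with $Y\to Y'$
  is zero. Hence $w_Y$ factors through $P$, and is zero.
\end{proof}

We can now prove the classification theorem. Note that the
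endomorphism ring of $\one$ in a heart of finite type is Noetherian,
so the general case is a finite product of connected ones.

\begin{theorem}
  \label{thm:classification}
  Let $k$ have characteristic zero, and let $\C$ be a connected rigid
  tensor $n$-angulated category with a heart of finite type. Then
  exactly one of the following holds.
  \begin{enumerate}
  \item $\C$ is split, and its heart is $\Rep G$ for a reductive group
    $G$.
  \item $\C$ is equivalent, as a tensor $n$-angulated category, to
    $\C(G,V)$ for a transitive pair $(G,V)$ with $\dim V=n-1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We apply Proposition \ref{prop:heart} to the heart $\Ht$. Suppose
  first that $\Ht\simeq\Rep G$. Then all epimorphisms in $\Ht$ split.
  By Lemma \ref{lem:heart}, there are no nonzero morphisms between
  different suspensions of $\Ht$. So $\C$ is semisimple, and hence
  split.

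  Suppose from now on that $\Ht=\proj^GS$, with $S=k[V]$ for a
  transitive pair. The functor $I_\one$ is an equivariant $S$-module,
  and we claim that it is isomorphic to $I$. The cokernel of an
  epimorphism of $\Ht$ admits no nonzero map to $S$, so it is
  supported at the origin. Lemma \ref{lem:heart}(2) therefore shows
  that $I_\one$ is $\m$-torsion. Regard a simple $G$-module $W$ as an
  $S$-module killed by $\m$. Lemma \ref{lem:heart}(3) and the Koszul
  resolution give
  \[
    \Hom(W,I_\one)\simeq\Ext^m(W,S)\simeq\Hom_G(W,\Lambda^mV), \qquad
    \Ext^1(W,I_\one)\simeq\Ext^{m+1}(W,S)=0.
  \]
  By the first formula, $I_\one$ is a submodule of $I$ containing the
  socle. By the second, the torsion module $I/I_\one$ has zero socle,
  and so it is zero. This proves the claim.

  Every object of $\C$ is a sum of objects $\sigma^{\otimes t}\otimes
  X$ with $X\in\Ht$. By rigidity and Lemma \ref{lem:heart}(1),
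  \[
    \Hom(\sigma^{\otimes t}\otimes X,\sigma^{\otimes t'}\otimes Y)=
    \begin{cases}
      \Hom_\Ht(X,Y) & \text{if } t'=t,\\
      I_\one(X\otimes Y^\vee) & \text{if } t'=t+1,\\
      0 & \text{otherwise.}
    \end{cases}
  \]
  The composition and the tensor product of two morphisms of the
  second kind are zero. All other compositions and tensor products are
  given by the tensor structure of $\Ht$, the functoriality of
  $I_\one$, and the symmetry $(-1)^n$ of $\sigma\otimes\sigma$. The
  same description applies to $\C(G,V)$. An isomorphism
  $I_\one\simeq I$ therefore yields a tensor equivalence
  $F\colon\C\to\C(G,V)$, with an isomorphism
  $F\sigma\simeq\OO_U[d]$.

  It remains to compare the $n$-angles. Transport of structure gives a
  second $n$-angulation of $\C(G,V)$. Let $\Theta'$ be its Heller
  isomorphism, and $\Theta$ that of the original one. They differ by a
  natural automorphism $u$ of the identity functor of
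  $\stmd\C(G,V)$, which commutes with $\Omega$. It also commutes with
  $W\otimes-$, since this functor preserves both classes of
  $n$-angles. By Lemma \ref{lem:center}, the value of $u$ on the
  module $k$ is a nonzero scalar. Rescaling the isomorphism
  $F\sigma\simeq\OO_U[d]$ rescales the last morphism of every
  transported $n$-angle, and hence rescales $\Theta'$. So we may
  assume that this scalar is $1$. Then Lemma \ref{lem:center}, applied
  to $u-1$, gives $\Theta'=\Theta$. The two $n$-angulations are
  therefore equal.

  The two cases exclude each other by Theorem \ref{thm:example}.
\end{proof}

The theorem determines the ideal theory of these categories
completely.

\begin{corollary}
  \label{cor:ideals}
  Let $\C$ be as in Theorem \ref{thm:classification} and not split.
  Then there is a transitive pair $(G,V)$, with stabilizer $H$, such
  that the following hold.
  \begin{enumerate}
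  \item $\C$ is a $d$-cluster tilting tensor subcategory of
    $D^b(\Rep H)$, and $\End(\one)=k$.
  \item The only tensor ideals of $\C$ closed under summands are $0$
    and $\C$.
  \item $K_0(\C)\simeq R(H)$. For odd $n$, the complete and dense
    $n$-angulated tensor ideals of $\C$ correspond bijectively to the
    ideals of $R(H)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (1) follows from Theorem \ref{thm:example}. For (2), note that
  the trivial representation is a summand of $W\otimes W^\vee$ for
  every nonzero $W\in\Rep G$. Part (3) follows from Proposition
  \ref{prop:K0} and \cite[Theorem 5.2]{BT}.
\end{proof}

\begin{remark}
  The classification does not cover categories without a heart, such
  as those of \cite{BJT}, or hearts which are not of finite type. In
  particular, when $n$ is not divisible by $3$, we do not know whether
  a connected rigid tensor $n$-angulated category can have a nonzero
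  proper $n$-angulated tensor ideal closed under summands.
\end{remark}

\section{Higher Auslander algebras in positive characteristic}
\label{sec:positive}
In this section $k$ has characteristic $p>n$, and we put $\ell=p-m$.
We replace $\Rep\GL_m$ by its Verlinde category, where the symmetric
algebra of the vector representation is finite. The periodic Koszul
complex which this produces was studied by Etingof, Ostrik and
Venkatesh \cite{EOV}. Evans and Pugh \cite{EP} used a similar complex
for $\mathrm{SU}(3)$ at a root of unity. The idea of obtaining a tensor
structure in type $A$ from a stable category of graded modules over a
Hopf algebra is due to Khovanov \cite{Khovanov}.

We first recall the algebras in question. Let $B$ be given by the
following quiver with relations. The vertices are the sequences
$\ell\ge\lambda_1\ge\cdots\ge\lambda_d\ge0$ of integers, and there is
an arrow $\lambda\to\lambda+e_i$ whenever both ends are vertices. For
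$i\ne j$, the two paths from $\lambda$ to $\lambda+e_i+e_j$ are equal
if both exist, and if only one exists then it is zero. This is the
$d$-representation finite algebra of type $A_{\ell+1}$; see
\cite{Iyama} and \cite[Section 5]{IO}. Note that $\ell+1=p-d$. The
algebra has global dimension $d$. If $\nu_d$ denotes the Serre functor
of $D^b(\md B)$ composed with $[-d]$, then
\[
  \U=\add\{\nu_d^iB\mid i\in\mathbb{Z}\}
\]
is a $d$-cluster tilting subcategory stable under $[d]$, by
\cite{Iyama}. So $\U$ is $n$-angulated.

Let $\Ss$ be the quotient of the category of tilting modules for
$\GL_m$ by the negligible morphisms; see \cite{GM}. It is a semisimple
rigid tensor category. Its simple objects $V_\lambda$ are indexed by
the \emph{admissible} weights, that is, the $\lambda\in\mathbb{Z}^m$
with $\lambda_1\ge\cdots\ge\lambda_m\ge\lambda_1-\ell$. We grade $\Ss$
by $|V_\lambda|=\sum\lambda_i$. The vector representation $V$ satisfies
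\begin{equation}
  \label{eq:pieri}
  V_\lambda\otimes\Lambda^jV\simeq\bigoplus_J V_{\lambda+e_J}, \qquad
  e_J=\sum_{i\in J}e_i,
\end{equation}
where $J$ runs through the subsets of $\{1,\dots,m\}$ of size $j$ for
which $\lambda+e_J$ is admissible. The object $\det=\Lambda^mV$ is
invertible, and $\Lambda^{m+1}V=0$. Also $\Sym^{\ell+1}V=0$, since this
is a simple tilting module of dimension $\binom{p}{m-1}$.

Multiply the symmetry of $\Ss$ by the sign $(-1)^{|X||Y|}$, but let the
symbols $\Sym$ and $\Lambda$ refer to the original symmetry. Then
$E=\bigoplus_{j=0}^m\Lambda^jV$ is the free commutative algebra on $V$.
It is a cocommutative Hopf algebra, with $V$ primitive. The
$E$-modules in $\Ss$ form a rigid tensor category. Its projective
objects are the modules $E\otimes X$, and they are also the injective
ones, as $E^\vee\simeq E\otimes\det^{-1}$. Its stable category $\T$ is
a Hom-finite rigid tensor triangulated category.

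We regard the objects of $\Ss$ as modules with trivial action; these
are the semisimple modules. For $X$ homogeneous we put
$\wt X=X[\,|X|\,]$, and we let $\C$ be the subcategory of $\T$
consisting of the finite sums of such objects. It is closed under
tensor products and duals.

\begin{lemma}
  \label{lem:homs}
  The object $D=\det\otimes\Sym^\ell V$ is invertible in $\Ss$, and
  $\wt D\simeq\one[d]$. For $X,Y\in\Ss$ we have
  \[
    \Hom_\T(X,Y[j])\simeq\Hom_\Ss(X\otimes Q_j,Y),
  \]
  where $Q_{r+(\ell+1)t}=\Sym^rV\otimes D^{\otimes t}$ for
  $0\le r\le\ell$ and $t\in\mathbb{Z}$. Moreover
  $Q_{-1-j}\simeq(Q_j\otimes\det)^\vee$.
\end{lemma}

\begin{proof}
  Consider the Koszul complex with terms $E\otimes\Sym^rV$ for
  $0\le r\le\ell$. Its part of total degree $N$ is exact for $0<N<p$,
  because the usual homotopy gives multiplication by $N$. In total
  degree $p=m+\ell$ the only term is $D$, and there are no terms of
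  higher degree. We obtain an exact sequence
  \[
    0\to D\to E\otimes\Sym^\ell V\to\cdots\to E\otimes V\to E\to
    \one\to0.
  \]
  Thus $D\simeq\one[-\ell-1]$ in $\T$, and $\wt D\simeq
  \one[p-\ell-1]=\one[d]$. The semisimple module $D\otimes D^\vee$ is
  stably isomorphic to $\one$, so $D$ is invertible in $\Ss$.

  Splicing the above sequence with its tensor products by powers of
  $D$ gives a minimal complete resolution of $\one$, with terms
  $E\otimes Q_j$. Tensoring this with $X$ gives the formula for the
  morphisms. The dual of the resolution is again a minimal complete
  resolution of $\one$, which gives the last assertion.
\end{proof}

Since $Q_{r+(\ell+1)t}$ has degree $r+pt$, the lemma shows that
$\Hom_\T(\wt X,\wt Y[i])$ vanishes unless $i=-dt$ for some $t$, and
that
\begin{equation}
  \label{eq:homs}
  \Hom_\T(\wt X,\wt Y)\simeq\Hom_\Ss(X\otimes\Sym^rV,Y), \qquad
  r=|Y|-|X|.
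\end{equation}
Here the right hand side is zero unless $0\le r\le\ell$. Let
$\eta\colon\one\to\wt V$ be the class of the extension $E/\rad^2E$.

\begin{lemma}
  \label{lem:factor}
  Let $X\in\Ss$ be simple, and let $Y\in\T$ satisfy
  $\Hom(\C,Y[i])=0$ for $0<i<d$. Then every morphism
  $g\colon\wt X\to Y$ which is not a split monomorphism factors
  through $1\otimes\eta\colon\wt X\to\wt X\otimes\wt V$.
\end{lemma}

\begin{proof}
  Let $P=E\otimes X$ be the projective cover of $X$. The standard
  almost split sequence
  \[
    0\to\rad P\to P\oplus\rad P/\soc P\to P/\soc P\to0
  \]
  (see \cite[V.5.5]{ARS}) is the pullback of
  $0\to\rad P\to P\to X\to0$ along the projection $P/\soc P\to X$. So
  this projection is the connecting morphism of an Auslander--Reiten
  triangle. It is therefore killed by every morphism out of $X$ in
  $\T$ which is not a split monomorphism.

  Put $N=\rad E/\soc E$. The triangle $E/\soc E\to\one\to N[1]$,
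  tensored with $\wt X$, now shows that $g$ factors through
  $\wt X\otimes N[1]$. The kernel of $N\to V$ is filtered by the
  objects $\Lambda^jV$ with $2\le j\le d$, and
  $\wt X\otimes\Lambda^jV[1]$ lies in $\C[1-j]$. By assumption, these
  objects admit no nonzero morphisms to $Y$. Hence $g$ factors further
  through $\wt X\otimes V[1]$.
\end{proof}

\begin{proposition}
  \label{prop:verlinde}
  The subcategory $\C$ is $d$-cluster tilting in $\T$, and it is a
  rigid tensor $n$-angulated category.
\end{proposition}

\begin{proof}
  We use Lemma \ref{lem:criterion}. We have seen that $\one[d]\in\C$
  and that (1) holds. Every object $Y$ of $\T$ is a finite extension
  of simple modules. By Lemma \ref{lem:homs}, only finitely many
  indecomposable objects of $\C$ admit nonzero morphisms to $Y$. This
  gives (2).

  For (3), we may assume that $Y$ has no nonzero summand in $\C$, and
  we must show that $Y=0$. By repeated use of Lemma \ref{lem:factor},
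  every morphism $\wt X\to Y$ factors through
  $\wt X\to\wt X\otimes\wt V^{\otimes(\ell+1)}$, which is zero by
  \eqref{eq:homs}. Thus $\Hom(\C,Y[i])=0$ for all $i$. The shifts of
  $\C$ contain the simple modules, so $Y=0$.
\end{proof}

We end by identifying this category.

\begin{theorem}
  \label{thm:typeA}
  Let $k$ have characteristic $p>n$, and let $B$ be the
  $(n-2)$-representation finite algebra of type $A_{p-n+2}$. There is
  a triangle equivalence $\T\simeq D^b(\md B)$ which takes $\C$ to
  $\U$. Consequently, $D^b(\md B)$ has a rigid symmetric tensor
  structure, and with it $\U$ is a tensor $n$-angulated category.
\end{theorem}

\begin{proof}
  The admissible weights with $\lambda_m=0$ are the vertices of the
  quiver of $B$. Let $T$ be the sum of the corresponding objects
  $\wt V_\lambda$. We show that $T$ is a tilting object with
  endomorphism algebra $B$.

  Let $\lambda_m=\mu_m=0$. By Lemma \ref{lem:homs},
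  \[
    \Hom_\T(\wt V_\lambda,\wt V_\mu[i])\simeq
    \Hom_\Ss(V_\lambda\otimes Q_j,V_\mu), \qquad
    j=i+|V_\mu|-|V_\lambda|.
  \]
  If $0\le j\le\ell$, then comparing degrees shows that this vanishes
  for $i\ne0$. If $j>\ell$, then $Q_j$ is a summand of $\det$ tensored
  with a power of $V$. By \eqref{eq:pieri}, all the weights indexing
  the summands of $V_\lambda\otimes Q_j$ then have positive last
  entry, so the group is zero. If $j<0$, the group equals
  $\Hom_\Ss(V_\lambda,V_\mu\otimes Q_{-1-j}\otimes\det)$, which is
  zero for the same reason. Hence $\Hom(T,T[i])=0$ for $i\ne0$.

  Next, let $\lambda_m>0$. The projective module
  $E\otimes V_\lambda\otimes\det^{-1}$ has socle $V_\lambda$. Its
  other composition factors have smaller degree and weights with
  nonnegative entries. By induction, the thick subcategory generated
  by $T$ contains all $V_\lambda$ with $\lambda_m\ge0$. Every simple
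  module has this form after tensoring with a power of $D$, which
  amounts to a shift in $\T$. So $T$ generates $\T$.

  We now compute $\End(T)$. By \eqref{eq:pieri}, the space
  $\Hom_\Ss(V_\lambda\otimes V^{\otimes r},V_\mu)$ has a basis indexed
  by the paths of length $r$ from $\lambda$ to $\mu$ in the quiver of
  $B$. Composition with $\eta^{\otimes r}$ maps it to
  $\Hom_\T(\wt V_\lambda,\wt V_\mu)$, and this map is onto by Lemma
  \ref{lem:factor}. It kills the morphisms which factor through
  $\Lambda^2V$ in two adjacent positions, because
  $\Hom_\Ss(\Sym^2V,\Lambda^2V)=0$ and \eqref{eq:homs} applies. The
  quotient by these morphisms is
  $\Hom_\Ss(V_\lambda\otimes\Sym^rV,V_\mu)$, so by \eqref{eq:homs}
  there are no other relations. By \eqref{eq:pieri}, there is thus
  exactly one relation between the paths from $\lambda$ to
  $\lambda+e_i+e_j$ for each $i<j$, and none for $i=j$. If there is
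  only one such path, then it is zero, as in $B$.

  Suppose that there are two paths. The relation spans the
  $(-1)$-eigenspace of the original symmetry $s$ of $V\otimes V$,
  acting on the span of these paths. We claim that both of its
  coefficients are nonzero. For a tilting module $X$, the operator
  $\sum_{a,b}e_{ab}\otimes e_{ba}$ is a natural endomorphism of
  $X\otimes V$. On the summand $V_{\lambda+e_i}$ of
  $V_\lambda\otimes V$ it acts by $c_i=\lambda_i-i+1$. Taking
  $X=V_\lambda$ and $X=V_\lambda\otimes V$ gives operators $x_1$ and
  $x_2$ on $V_\lambda\otimes V\otimes V$ with $x_2s-sx_1=1$. Each path
  is a common eigenvector of $x_1$ and $x_2$, with eigenvalues $c_i$
  and $c_j$ in some order. If it were also an eigenvector of $s$, we
  would get $c_i-c_j=\pm1$ in $k$. But $\lambda+e_j$ is a vertex, so
  $\lambda_{j-1}>\lambda_j$, and as integers
  \[
    2\le c_i-c_j\le\ell+d-1=p-2.
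  \]
  This proves the claim.

  In each square of the quiver, one path is therefore a nonzero scalar
  multiple of the other. These scalars form a $2$-cochain with values
  in $k^\times$ on the cubical complex whose cubes are the sets
  $\{\lambda+e_{J'}\mid J'\subseteq J\}$ of vertices. For a
  three-dimensional cube from $\lambda$ to $\mu$, the exact Koszul
  complex in degree three shows that the multiplicity of $V_\mu$ in
  $V_\lambda\otimes\Sym^3V$ is $3-3+1=1$. So the six paths across the
  cube are nonzero in $\End(T)$, and the cochain is a cocycle.

  The cubical complex is contractible. Indeed, the cubes containing a
  nonzero vertex of maximal degree are faces of a single cube, spanned
  by the removable boxes of that partition. So the vertex can be
  removed by a collapse, and this can be repeated until only the zero
  vertex is left. The cocycle is therefore a coboundary. After
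  rescaling the arrows, all the squares commute, and
  $\End(T)\simeq B$.

  Since $\T$ is an idempotent complete stable category and $B$ has
  finite global dimension, Keller's theorem \cite[4.3]{Keller} gives a
  triangle equivalence $\T\simeq D^b(\md B)$ taking $T$ to $B$. The
  image of $\C$ is $d$-cluster tilting, so it is stable under
  $\nu_d^{\pm1}$ by \cite[Proposition 3.4]{IY}. Hence it contains the
  $d$-cluster tilting subcategory $\U$, and the two are equal.
\end{proof}

\end{document}
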